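# Brauer characters of q′-degree without p-solvability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let p ≠ q be primes, and suppose that q divides the degree of no irreducible p-Brauer character of a finite group G. For p-solvable G, Manz and Wolf showed that O^{q′}(G) is solvable, and Lewis and Tong-Viet showed that a Sylow q-normalizer meets every p-regular class. We prove both statements for all finite groups that avoid an explicit list of composition factors. The main ingredient is a cross-characteristic Itô–Michler theorem for simple groups. Its exceptions are determined exactly for groups of Lie type in characteristic different from p, and for alternating groups when p is odd.

## 1. Introduction

Groups are finite, p ≠ q are fixed primes, and Brauer characters are taken modulo p. Let 𝓑 be the class of groups in which q divides no irreducible Brauer character degree. It is closed under quotients and, by Clifford's theorem, under normal subgroups.

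**Previous results.** Let G ∈ 𝓑 be p-solvable and let Q ∈ Syl_q(G). Manz and Wolf [MW, §13] proved that O^{q′}(G) is solvable and that Q is metabelian. Answering a question of Navarro, Lewis and Tong-Viet [LT, Theorem A] showed that N_G(Q) meets every p-regular class of G. They also gave counterexamples that are not p-solvable, all of Lie type in characteristic p. Dastouri [Da, Proposition 4.4] has a recent relative result for arbitrary G, whose conclusion concerns normal p′-subgroups. I know of no earlier extension of the theorems of [MW] and [LT] beyond p-solvable groups.

**New results.** Consider the following nonabelian simple groups.

- **(E1)** Groups of Lie type in characteristic p.
- **(E2)** PSL₂(t), where t is a power of q and p | t+1.
- **(E3)** PSL₂(t), where q is odd, q | t+1, and (t−1)/gcd(2,t−1) is a power of p.
- **(E4)** PSL₄(t), where p = 2, t is a power of q, and t−1 is a power of 2.
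- **(E5)** PSL₃(4) with q = 2 and p ∈ {3,7}, and A₇ with (p,q) = (3,7).
- **(E6)** The sporadic groups, the Tits group, and A_n with p = 2, q ≤ 67 and 9 ≤ n ≤ 168.

**Theorem A.** *Let G ∈ 𝓑 and Q ∈ Syl_q(G). Suppose that no composition factor of G of order divisible by pq is among (E1)–(E6). Then O^{q′}(G) is solvable, and N_G(Q) meets every p-regular conjugacy class of G.*

A p-solvable group has no composition factor of order divisible by pq. So Theorem A contains [LT, Theorem A] for p ≠ q. If p is odd and max(p,q) > 71, only (E1), (E2) and (E3) need to be excluded.

**Theorem B.** *Let S ∈ 𝓑 be a nonabelian simple group of order divisible by q. Then p divides |S|, and S is among (E1)–(E6). Conversely, all groups in (E2)–(E5) lie in 𝓑.*

Each of the six classes contains counterexamples to both conclusions of Theorem A (Section 8). In particular there are counterexamples in cross characteristic. We do not determine which members of (E1), or of the finite list (E6), lie in 𝓑. The proofs use the classification of finite simple groups.

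We do not use [LT, Theorem A]. In the arXiv version, step (5) of its proof applies Sylow's theorem to Q inside a centralizer that need not contain Q. Section 2 gives an independent proof of a stronger statement.

**Notation.** Let u be an integer with |u| ≥ 2, and let k ≥ 3. By Zsigmondy's theorem there is a prime m_k(u) modulo which u has order k, unless (u,k) is (2,6) or (−2,3). In these two cases put m_k(u) = 9; then u again has order k modulo m_k(u). For fixed u these numbers are odd and pairwise coprime. Degrees for individual small groups are taken from [At] and [MAt].

## 2. The normalizer theorem when O^{q′}(G) is solvable

**Proposition 2.1.** *Let G be a finite group such that L = O^{q′}(G) is solvable and lies in 𝓑. Then every p-regular element of G normalizes a Sylow q-subgroup.*

We use three known results.

- **(M1)** A p-solvable group H ∈ 𝓑 with O_p(H) = O_q(H) = 1 has q-length at most 1 [MW, Theorem 13.8].
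- **(M2)** Let q be odd. Suppose a solvable primitive permutation group has order divisible by q, and every subset is stabilized by a Sylow q-subgroup. Then q = 3 and the group is AΓL₁(8) acting on 𝔽₈ ([MW, §9]; see also [GLPST, Theorem 2]).
- **(M3)** Let q be odd. Suppose a solvable group X of order divisible by q acts faithfully, irreducibly and primitively on a finite vector space V of characteristic not q. If every vector is fixed by a Sylow q-subgroup, then X ≤ ΓL₁(|V|) [MW, Theorems 10.4 and 10.5].

The first half of the next lemma follows [LT].

**Lemma 2.2.** *Let Y ∈ 𝓑 have a normal q-complement K. Then each p-regular element of K centralizes a Sylow q-subgroup of Y, and each p-regular element of Y normalizes one.*

*Proof.* The inertia group of any θ ∈ IBr(K) contains K and has q′-index, so it is Y. Since IBr(K) spans the class functions on p-regular elements, Y fixes every p-regular class of K. This gives the first claim.

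Let y ∈ Y be p-regular. A Sylow q-subgroup of C_Y(y_{q′}) containing y_q is a Sylow subgroup of Y, and y normalizes it. ∎

**Lemma 2.3.** *Let L = O^{q′}(L) ∈ 𝓑 be solvable, with O_p(L) = O_q(L) = 1. Then L has a normal q-complement K and abelian Sylow q-subgroups. Moreover, R = F(L) is a {p,q}′-group and K/R is an abelian p-group.*

*Proof.* By (M1), K exists. The q-group L/K lies in 𝓑, so it is abelian. Clearly R is a {p,q}′-group.

By Gaschütz's theorem, R/Φ(L) is complemented in L/Φ(L) and is a faithful completely reducible L/R-module. Let W be an irreducible summand and put X = L/C_L(W). It suffices to show that the image K̄ of K in X is a cyclic p-group. We may assume X ≠ 1. Every nontrivial quotient of X has order divisible by q.

The group W ⋊ X is a quotient of L. Write V = Irr(W) additively. Each λ ∈ V extends to W ⋊ X_λ, where X_λ is its stabilizer. Hence |X:X_λ|β(1) is a Brauer degree of L for every β ∈ IBr(X_λ). Thus

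$$q\nmid |X:X_\lambda|\quad\text{and}\quad X_\lambda\in\mathcal B\qquad(\lambda\in V).\tag{1}$$

If q = 2, an involution of X negates some λ ≠ 0. As X = X_λK̄, an element of odd order also negates λ, which is impossible. So q is odd.

Suppose V is imprimitive. Choose a decomposition V = V₁ ⊕ … ⊕ V_n, with n > 1, whose summands are permuted primitively. Let C be the kernel of this permutation action. Every subset of the summands is the support of a vector. So (1) and (M2) give q = 3 and X/C = AΓL₁(8), with the summands indexed by 𝔽₈. The quotient 7:3 lies in 𝓑, so p ≠ 2.

The Frobenius map σ of 𝔽₈ permutes the three nontrivial additive cosets of 𝔽₂ cyclically, say A → B → D. The stabilizer of A∪B∪D in X/C is cyclic of order 6 and contains σ. Let a, b, d be any vectors with supports exactly A, B, D, and write [v] for the C-orbit of v. By (1), σ fixes [a+b+d]. Projecting onto the summands in B∪D gives

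$$[a+b]^\sigma=[b+d].$$

Thus [a+b] is independent of a, and [b+d] is independent of d. Applying σ⁻¹ to the second statement shows that [a+b] is independent of b.

So C is transitive on the vectors with support A∪B. Therefore X_{a+b} maps onto the stabilizer of the affine plane A∪B in AΓL₁(8), which is the alternating group of degree 4. This p′-group has an irreducible character of degree 3, contrary to (1).

Hence V is primitive. By (M3), X has a cyclic normal subgroup with cyclic quotient. That quotient is a q-group, so K̄ is cyclic. By Lemma 2.2 the Hall p′-subgroup of K̄ is central in X, and so is a direct factor of X. It is trivial because X = O^{q′}(X). ∎

*Proof of Proposition 2.1.* Let x ∈ G be p-regular. We use induction on |G|. If O_q(L) ≠ 1, we pass to G/O_q(L).

If N = O_p(L) ≠ 1, then by induction x normalizes QN for some Sylow q-subgroup Q. By the Frattini argument, the normalizer of Q has p-power index in the solvable group QN⟨x⟩. By Hall's theorem it contains a conjugate of x.

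So we may assume that Lemma 2.3 applies. Fix Q ∈ Syl_q(L) and a Q-invariant P ∈ Syl_p(K). Then K = R ⋊ P and K = [K,Q].

*Step 1: chief factors.* Let V be a chief factor of L below R. Then R acts trivially on V, and each λ ∈ Irr(V) is fixed by Q^a for some a ∈ P. This has two consequences.

(α) A subgroup of Q that centralizes P/C_P(V) acts trivially on V. Indeed, it acts in the same way as each of its P-conjugates, so it fixes every λ.

(β) P/C_P(V) is cyclic. Indeed, a P-homogeneous component of Irr(V) is stabilized by PQ^a = PQ for some a. So Irr(V) is homogeneous for the abelian group P.

*Step 2: a central product.* The group P embeds in the product of the cyclic groups P/C_P(V). On each of them, Q acts through a homomorphism ω to the group of (p−1)-th roots of unity in the p-adic integers. Hence P is the direct product of the subgroups

$$P_\omega=\{a\in P: a^y=a^{\omega(y)}\text{ for all }y\in Q\}.$$

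Put R_ω = [R,P_ω] and K_ω = R_ωP_ω. Then R_ω ⊴ L, and K_ω = O^{p′}(RP_ω) is the normal closure of P_ω in L.

By coprime action, P_ω acts nontrivially on every chief factor V of L between R_ω′ and R_ω. By (β), Q acts on P/C_P(V) through ω, and P_η centralizes V for η ≠ ω. By (α), ker ω centralizes V too.

By coprime action, P_η and ker ω centralize R_ω/R_ω′, and hence the nilpotent group R_ω. They also centralize P_ω. Since C_ω = C_L(K_ω) is normal in L, we obtain

$$\ker\omega\le C_\omega,\qquad K_\eta\le C_\omega\quad(\eta\ne\omega).\tag{2}$$

The group K/∏K_ω is a quotient of R on which P acts trivially. By (α) and coprime action, Q acts trivially on it. As K = [K,Q], we get K = ∏K_ω. In the same way, Q centralizes Z(K) ≤ R.

*Step 3: the set of Sylow subgroups is a product.* Put Ω_ω = Syl_q(L/C_ω), and consider the natural map

$$f:\mathrm{Syl}_q(L)\longrightarrow\prod_\omega\Omega_\omega .$$

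By (2), K_ω is transitive on Ω_ω and acts trivially on the other factors. So f is onto.

Suppose f(Q^k) = f(Q) with k ∈ K. Then [k,Q] ≤ K ∩ QC_ω = K ∩ C_ω for every ω, so [k,Q] ≤ Z(K). By coprime action, k ∈ C_K(Q)Z(K) = C_K(Q). Since K is transitive on Syl_q(L), the map f is bijective.

The group G acts compatibly on L/K ≅ Q and K/R ≅ P. It therefore permutes the homomorphisms ω, with K_ω^g = K_{ω^g}, and f is G-equivariant.

*Step 4: a fixed point.* Choose one ω from each ⟨x⟩-orbit. Let m be the length of that orbit and put y = x^m. It suffices to find a point of Ω_ω fixed by y, because the ⟨x⟩-translates of these points form an x-fixed element of ∏Ω_ω.

Put Y = L⟨y⟩. As Y/L is a cyclic q′-group and L ∈ 𝓑, Clifford theory gives Y ∈ 𝓑. By (2), L/KC_ω is a quotient of Q/ker ω, and y centralizes it because y fixes ω. Hence Y/KC_ω is abelian, and Y/C_ω has a normal q-complement. Lemma 2.2 gives the required fixed point. ∎

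## 3. q-solvable groups

**Proposition 3.1.** *If G ∈ 𝓑 is q-solvable, then O^{q′}(G) is solvable.*

*Proof.* Suppose not. We may assume G = O^{q′}(G). After factoring out the centralizer of a nonabelian chief factor, G has a minimal normal subgroup N = S₁ × … × S_k with C_G(N) = 1. Here each S_i is isomorphic to a nonabelian simple q′-group S. Let Q ∈ Syl_q(G), so Q ≠ 1.

We first use a colouring argument, an idea familiar from work of Dolfi. Since |S| has at least three prime divisors, Aut(S) has at least three orbits on p-regular classes. By Brauer's permutation lemma it has at least three orbits on IBr(S).

Let Γ be the set of factors normalized by Q, and suppose S₁ ∉ Γ. Choose θ = θ₁ × … × θ_k ∈ IBr(N), taking θ_i from one orbit for S_i ∈ Γ, from a second for i = 1, and from a third otherwise. Some Sylow q-subgroup Q₁ fixes θ. It therefore stabilizes Γ and normalizes S₁. But Q and Q₁ are conjugate in the stabilizer of Γ, so Q₁ normalizes exactly the factors in Γ. This is a contradiction.

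Hence Q normalizes every S_i. So does its normal closure G, and k = 1.

Now q divides |Out(S)| but not |S|. By [GLS, 2.5.12, 4.9.1, 7.1.2], S is of Lie type over 𝔽_t, and we may assume that Q consists of field automorphisms. If σ ∈ Q has order q, then t = t₀^q, and C_S(σ) lies in the adjoint group of the same type over 𝔽_{t₀}.

The group Outdiag(S) has order at most 4, or is cyclic of order dividing n with S = PSL_n(t) or PSU_n(t). So every prime dividing |Aut(Outdiag(S))| divides |S|. It follows that the image of Q is central in Out(S), and G = SQ. By Lemma 2.2, every prime other than p that divides |S| also divides |C_S(σ)|. We contradict this by finding two primes that divide |S| but not |C_S(σ)|.

If S is a Suzuki group, take m_q(t₀) and m_{4q}(t₀). Neither divides t₀(t₀⁴−1).

Otherwise q ≥ 5, and we take m_q(t₀) and m_{2q}(t₀). Both divide t²−1, and hence |S|. For Ree groups it suffices to note that neither divides t₀(t₀¹²−1).

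In the remaining cases, suppose one of them divides |C_S(σ)|. By the order formula it divides t₀^{6d}−1 for some degree d of the Weyl group of the algebraic group. Thus q | d. In classical types it follows that t^{q−1}−1 is a factor in the order formula for S. In exceptional types it follows that q ∈ {5,7} and the type is E₆, ²E₆, E₇ or E₈, where t¹²−1 is a factor. In both cases Fermat's theorem gives q | |S|, a contradiction. ∎

## 4. Alternating groups

We now turn to Theorem B. The groups A₅, A₆ and A₈ are treated as groups of Lie type. The Brauer degrees of A₇ are as follows.

| p | degrees |
|---|---|
| 2 | 1, 4, 6, 14, 20 |
| 3 | 1, 6, 10, 13, 15 |
| 5 | 1, 6, 8, 10, 13, 15, 35 |
| 7 | 1, 5, 10, 14, 21, 35 |

So for p, q ≤ 7, we have A₇ ∈ 𝓑 exactly when (p,q) = (3,7).

We use Carter's criterion [JMu]: *if in each column of λ all hook lengths have the same p-part, then the character χ^λ of S_n is irreducible modulo p.*

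**Proposition 4.1.** *If n ≥ 9, q ≤ n and A_n ∈ 𝓑, then p = 2, q ≤ 67 and n ≤ 168.*

*Proof.* By Clifford's theorem, no Brauer degree of S_n is divisible by q when q is odd, or by 4 when q = 2.

**Suppose p is odd.** Put m = n−2 if p | n, and m = n−1 otherwise. The exterior powers Λ^k of the m-dimensional module D^{(n−1,1)} are irreducible [Pe]. If 2k ≠ m, the Brauer character of Λ^k is nonzero on a transposition, so Λ^k remains irreducible on A_n.

Hence q divides no binomial coefficient $\binom mk$. (For q = 2, the case k = 1 shows first that m is odd.) By Lucas's theorem, m+1 = aq^j with 1 ≤ a < q. If j = 0, then n = q and p | n, which is absurd. So j ≥ 1, and

$$p\nmid n,\ n=aq^j\qquad\text{or}\qquad p\mid n,\ n-1=aq^j .$$

As n ≥ 9, we have j ≥ 2 if q = 3. If q = 2, we have j ≥ 4 in the first case and j ≥ 3 in the second. The following partitions satisfy Carter's criterion.

| p | n mod p | λ | χ^λ(1) |
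|---|---|---|---|
| ≥ 5 | 0, 1 | (n−3,3) | n(n−1)(n−5)/6 |
| ≥ 5 | 2 | (n−3,2,1) | n(n−2)(n−4)/3 |
| ≥ 5 | other | (n−2,2) | n(n−3)/2 |
| 3 | 0 | (n−4,3,1) | n(n−1)(n−3)(n−6)/8 |
| 3 | 1 | (n−5,3,1,1) | n(n−1)(n−3)(n−4)(n−7)/20 |
| 3 | 2 | (n−4,2,1,1) | n(n−2)(n−3)(n−5)/8 |

The degree is divisible by q, and by 4 if q = 2, except when (n,p,q) is (10,3,5) or (9,3,2). In the first case use (6,4), which satisfies the criterion and has degree 90. In the second, χ^{(5,3,1)} restricts to an irreducible character of A₉ of degree 162 and 3-defect zero. So every case gives a contradiction.

**Suppose p = 2.** Put T_k = k(k+1)/2. Let h be a power of q with 1 < h ≤ n, and let ρ be the remainder of n modulo h. We claim that no m satisfies

$$T_{m+1}\le n,\qquad T_{m+1}\equiv n \pmod 2,\qquad 2m-1<h,\qquad T_{m-1}>\rho.\tag{3}$$

Given such an m, take λ = (n−T_m, m, m−1, …, 1). All hook lengths in its first m columns are odd, so χ^λ is irreducible modulo 2. The hook lengths below the first row are at most 2m−1 < h. Those in the first row are distinct and at most n−T_{m−1} < h⌊n/h⌋. So fewer than ⌊n/h⌋ hook lengths are divisible by h. For every i, at most ⌊n/q^i⌋ hook lengths of any partition of n are divisible by q^i. The hook formula gives q | χ^λ(1), which proves the claim.

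Suppose h ≥ 71. Define k by T_k ≤ ρ < T_{k+1}. Then 5k+15 ≤ h: this is clear for k ≤ 11, and for k ≥ 12 we have 5k+15 ≤ T_k < h. Any three consecutive triangular numbers include both parities, so some m ∈ {k+2, k+3, k+4} has T_{m+1} ≡ n (mod 2). This m satisfies (3), because T_{m−1} ≥ T_{k+1} > ρ and

$$T_{m+1}\le T_k+5k+15\le\rho+h\le n,\qquad 2m-1\le 2k+7<h .$$

So h < 71 for every choice of h. In particular q ≤ 67.

Finally suppose n ≥ 169. Then we can choose h ≥ 17. Take m from {7,8} if h ≤ 19, from {9,10} if 23 ≤ h ≤ 27, and from {13,14} if 29 ≤ h ≤ 67. The corresponding values of T_{m+1} are {36,45}, {55,66} and {105,120}. In each case one choice satisfies (3), a contradiction. ∎

## 5. Groups of Lie type: preliminaries

In Sections 5–7, S is a simple group of Lie type over 𝔽_t of characteristic r, other than the Tits group. We assume that pq divides |S| and that S is not isomorphic to a group in (E1). In particular r ≠ p.

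Let H be a finite reductive group in characteristic r, with dual H\*. Let s ∈ H\* be a semisimple p′-element, and let 𝓔_p(H,s) be the associated Broué–Michel union of blocks. We use the following results.

- **(F1)** Every irreducible Brauer character in 𝓔_p(H,s) has degree divisible by |H\*:C_{H\*}(s)|_{r′} [HM, Proposition 1].
- **(F2)** Suppose the centralizer of s in the dual algebraic group is a Levi subgroup, and let M ≤ H be dual to it. Then the Brauer degrees in 𝓔_p(H,s) are the numbers |H:M|_{r′}β(1), where β runs over the irreducible Brauer characters in unipotent blocks of M [BR].
- **(F3)** If s ∈ O^{r′}(H\*), the characters in the Lusztig series of s are trivial on Z(H); see [NT, Lemma 4.4].

**The groups PSL₂(t).** The following facts are read off from [Bu].

- All Brauer degrees lie in {1, t, t±1, (t±1)/2}.
- The degree t occurs exactly when p ∤ t+1.
- The degree t−1 occurs if p is odd, and (t−1)/2 occurs if p = 2.
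- At least one of t+1 and (t+1)/2 occurs exactly when (t−1)/gcd(2,t−1) is not a power of p.

Hence PSL₂(t) ∈ 𝓑 exactly in cases (E2) and (E3). This also covers PSL₃(2) ≅ PSL₂(7).

For PSU₄(2) ≅ PSp₄(3) we must have p = 5. The defect zero character of degree 30 shows that S ∉ 𝓑. All these groups are excluded from Sections 6 and 7.

## 6. Groups of Lie type with q ≠ r

**Proposition 6.1.** *If q ≠ r, then S ∉ 𝓑.*

*Proof.* Suppose S ∈ 𝓑. Write S = H/Z(H) with H of simply connected type, and put S\* = O^{r′}(H\*), so that |S\*| = |S|. By (F1) and (F3):

> (†) Every {p,r}′-element of S\* centralizes a Sylow q-subgroup of H\*.

We contradict (†) using Zsigmondy elements, as in the usual proofs of the Itô–Michler theorem. For linear groups put u = t, and for unitary groups put u = −t.

**(a) Classical groups of absolute rank at least 3.** We find semisimple elements s₁, s₂, s₃ ∈ S\* of pairwise coprime orders whose centralizer orders c_i = |C_{H\*}(s_i)| satisfy:

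1. every prime dividing two of the c_i divides t(t²−1);
2. t²−1 divides both |H\*|/c₁ and |H\*|/c₂.

This suffices. At least two of the s_i are p′-elements, so (†) and condition 1 give q | t²−1. One of these two elements is s₁ or s₂, and then condition 2 contradicts (†).

In type A, let x_k have eigenvalues ζ^{u^i} for 0 ≤ i < k, where ζ has order m_k(u). In the other types, let x_k have the distinct numbers ζ^{±t^i} as simple eigenvalues, where ζ has order m_k(t). All remaining eigenvalues are 1.

The table gives the values of k used for s₁, s₂, s₃. We write w = t(t²−1) and omit signs.

| Type | k | c₁ | c₂ | c₃ |
|---|---|---|---|---|
| A_{n−1}, ²A_{n−1}, n ≥ 5 | n, n−1, n−2 | (uⁿ−1)/(u−1) | uⁿ⁻¹−1 | (uⁿ⁻²−1)w |
| B_n, C_n, n ≥ 3 odd | 2n, n, 2n−2 | tⁿ+1 | tⁿ−1 | (tⁿ⁻¹+1)w |
| B_n, C_n, n ≥ 4 even | 2n, n−1, 2n−2 | tⁿ+1 | (tⁿ⁻¹−1)w | (tⁿ⁻¹+1)w |
| D_n, n ≥ 5 odd | 2n−2, n, n−2 | (tⁿ⁻¹+1)(t+1) | tⁿ−1 | (tⁿ⁻²−1)w² |
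| D_n, n ≥ 4 even | 2n−2, n−1, 2n−4 | (tⁿ⁻¹+1)(t+1) | (tⁿ⁻¹−1)(t−1) | (tⁿ⁻²+1)t²(t⁴−1) |
| ²D_n, n ≥ 4 | 2n, 2n−2, 2n−4 | tⁿ+1 | (tⁿ⁻¹+1)(t−1) | (tⁿ⁻²+1)w² |

The images of these elements lie in S\*, because their orders are prime to |H\*:S\*|. For the same reason their centralizers in H\* lie in the connected centralizers, so the c_i can be read from the eigenspaces. Conditions 1 and 2 follow from the order formulas and the identity gcd(u^a−1, u^b−1) = |u^{gcd(a,b)}−1|.

For PSL₄(t) and PSU₄(t), take s₁ and s₂ as in the first row. Take s₃ = diag(A,I₂), where A ∈ SL₂(t) ≅ SU₂(t) has prime order dividing t²−1. All prime divisors of c₃ divide w. The three orders are pairwise coprime because PSU₄(2) is excluded.

**(b) PSL₃(t), PSU₃(t) and PSp₄(t).** For PSL₃(3) we have {p,q} = {2,13}, and 26 is a Brauer degree in both characteristics. For PSU₃(3) we have {p,q} = {2,7}, and the same holds for 14. So let t ≥ 4. Then t²−1 has at least two prime divisors.

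Let T ≤ H\* be a maximal torus of order u²+u+1 in type A, and of order t²+1 for PSp₄(t). Then |T∩S\*| is prime to t²−1. Every element of prime order not dividing w has a conjugate of T as its centralizer.

If q ∤ t²−1, then (†) fails for an element of S\* whose order is a prime divisor of t²−1 other than p. So q | t²−1, and hence q divides |H\*:T|. Now (†) forces m₃(u), respectively m₄(t), to equal p. In particular p ∤ t²−1. Let ζ have order t²−1. In each case below we exhibit a p′-element violating (†).

- For PSp₄(t), the regular element with eigenvalues ζ^{±1}, ζ^{±t} has class size divisible by (t⁴−1)/gcd(2,t−1), and hence by q.
- In type A with q | u−1, the element with eigenvalues ζ, ζ^u, ζ^{−1−u} has centralizer of order t²−1. Its class size is divisible by u³−1, and hence by q.
- In type A with q ∤ u−1, take diag(a,1,a⁻¹) with a of order |u−1| ≥ 3. Its centralizer has order dividing gcd(3,u−1)(u−1)², which is prime to q.

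**(c) ³D₄(t).** Write Φ_k for the k-th cyclotomic polynomial evaluated at t. By [DM] there are semisimple elements of orders dividing Φ₁₂, Φ₃ and Φ₆ whose class sizes have r′-parts

$$\Phi_1^2\Phi_2^2\Phi_3^2\Phi_6^2,\qquad \Phi_2\Phi_6^2\Phi_{12},\qquad \Phi_1\Phi_3^2\Phi_{12},$$

respectively. Their orders are pairwise coprime, so at least two of them are p′-elements. But q divides the product of any two of these class sizes, contrary to (†).

**(d) The other exceptional groups.** Take maximal tori T₁, T₂ of H\* and a prime ℓ as follows.

| Type | orders of T₁, T₂ | ℓ |
|---|---|---|
| ²B₂ | t ± √(2t) + 1 | a divisor of t−1 |
| ²G₂ | t ± √(3t) + 1 | 2 |
| ²F₄ | t² + t + 1 ± √(2t)(t+1) | a divisor of t−1 |
| G₂ (t ≥ 3) | Φ₃, Φ₆ | a divisor of t²−1 other than 3 |
| F₄ | Φ₈, Φ₁₂ | m₄(t) |
| E₆ | Φ₉, Φ₃Φ₁₂ | m₄(t) |
| ²E₆ | Φ₁₈, Φ₆Φ₁₂ | m₄(t) |
| E₇ | Φ₂Φ₁₄, Φ₂Φ₁₈ | m₄(t) |
| E₈ | Φ₂₄, Φ₃₀ | m₄(t) |

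The prime ℓ divides |S| but not r|T₁||T₂|. Let π_i be the set of primes dividing |T_i| but not |H\*:T_i|. In the first three rows these are all the prime divisors of |T_i|. In the other rows they are the primes modulo which t has order e, where e is the largest index displayed for T_i. The sets π_i are nonempty, and no prime in π_i divides the order of the other torus.

An element whose order is a prime in π_i has centralizer conjugate to T_i. For the Suzuki and Ree groups this is a standard property of these cyclic Hall subgroups. In the other rows the prime is good and prime to |Z(H)|, so the centralizer is a proper e-split Levi subgroup. Since Φ_e divides the order polynomial exactly once and e is a regular number, this Levi subgroup is T_i (see [GM, §3.5]).

By symmetry we may assume p ∉ π₁. Applying (†) to an element of prime order in π₁ gives q ∈ π₁. Then (†) shows that every {p,r}′-element of S\* has order dividing |T₁|. But neither ℓ nor a prime in π₂ divides |T₁|, and one of these two primes differs from p. ∎

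## 7. Groups of Lie type with q = r

**Proposition 7.1.** *If q = r, then S ∈ 𝓑 exactly when S is in (E4), or S = PSL₃(4) with p ∈ {3,7}.*

The proof occupies this section.

### 7.1. Characters with no linear constituent on a Sylow subgroup

Say that a group has *property 𝒩* if it has a complex character whose restriction to a Sylow r-subgroup U has no linear constituent. Since U is a p′-group, the same is then true of each p-modular constituent of that character. Such a constituent has degree divisible by r. So a group with 𝒩 is not in 𝓑.

Property 𝒩 passes to a group from a quotient, by inflation, and from a normal subgroup, by induction. It passes to subgroups of r′-index by restriction.

It also passes from P/O_r(P) to S when P is a parabolic subgroup of S. To see this, inflate the given character to a character ψ of P, and apply Mackey's formula to (ψ^S)|_U. A linear constituent would give a linear constituent of ψ on some P∩U^g. This is impossible, because P∩U^g always maps onto a Sylow r-subgroup of P/O_r(P) [Ca, §2.8].

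The base cases come from degenerate Gelfand–Graev characters; compare [PZ]. Let H be a finite reductive group with connected centre and simple derived algebraic group. Let U₁ ≤ U be the subgroup corresponding to the non-simple positive roots. By [Ho, Lemma 7], U′ = U₁ unless the type is one of

B_n(2), C_n(2), F₄(2), G₂(2), G₂(3), ²B₂(2), ²G₂(3), ²F₄(2).

Suppose U′ = U₁. Then a linear character of U either is trivial on the unipotent radical of a proper parabolic subgroup, or induces to the Gelfand–Graev character [Ca, §8.1]. So any cuspidal character that is not a constituent of the Gelfand–Graev character gives property 𝒩.

This applies to cuspidal unipotent characters, since the only unipotent constituent of the Gelfand–Graev character is the Steinberg character. By the list of cuspidal unipotent characters [Ca, §13.7], the following groups have 𝒩:

- PSU₃(t), PΩ₈⁺(t) and ³D₄(t), for all t ≥ 2;
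- PSp₄(t) for t ≥ 3, and G₂(t) for t ≥ 4;
- ²B₂(t) for t ≥ 8, and ²G₂(t) for t ≥ 27.

Next let H = GU₄(t) and s = diag(1,1,1,b), with b ≠ 1 and b^{t+1} = 1. Consider the Jordan correspondent of the cuspidal unipotent character of C(s) = GU₃(t) × GU₁(t). It is cuspidal, because the centre of C(s) is anisotropic [GM, Theorem 3.2.22]. It is not a Gelfand–Graev constituent, because it does not correspond to the Steinberg character. Its central character has the same order as b.

Let a have order t+1. Taking b = a² shows that Ω₆⁻(t) = SU₄(t)/{±1} has 𝒩, and hence so does SU₄(t). Taking b = a⁴ shows that PSU₄(t) has 𝒩 for t ≠ 3.

Parabolic induction now gives 𝒩 for the following groups.

| S | normal subgroup of some P/O_r(P) |
|---|---|
| PSU_n(t), n ≥ 5 | SU₃(t) for n odd, SU₄(t) for n even |
| B_n(t), C_n(t), F₄(t), t ≥ 3 | type B₂(t) |
| D_n(t) (n ≥ 4), E₆(t), E₇(t), E₈(t) | type D₄(t) |
| ²D_n(t), n ≥ 4 | Ω₆⁻(t) |
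| ²E₆(t) | type ²D₄(t) |
| ²F₄(t), t ≥ 8 | ²B₂(t) |

It remains to treat PSU₄(3), G₂(3), Sp_{2n}(2), F₄(2) and PSL_n(t).

### 7.2. Small fields

For **PSU₄(3)** with p = 2, use the double cover Ω₆⁻(3). It has 𝒩, and it has the same irreducible 2-Brauer characters. For p = 5 or 7, use the defect zero character of degree 210.

For **G₂(3)**, use the Brauer degree 78 if p = 2. For p = 7 or 13, use a defect zero character of degree 273.

For **Sp_{2n}(2)** with n ≥ 3, apply (F2).

- If p ≠ 3, take s of order 3 with centralizer GU₃(2) × Sp_{2n−6}(2). The unipotent character of degree 2 of GU₃(2) is irreducible on a Sylow 2-subgroup Q₈, and hence modulo p.
- If p = 3 and n ≥ 4, take s of order 5 with centralizer GU₂(4) × Sp_{2n−8}(2). The Steinberg character of GU₂(4) has degree 4 and is irreducible modulo 3.
- If p = n = 3, use the Brauer degree 14.

For **F₄(2)**, apply (F2) again. If p ≠ 7, take s of order 7 with centralizer 7 × SL₃(2). The unipotent character of degree 6 is irreducible modulo p. If p = 7, take s of order 5, whose centralizer is the 7′-group 5 × Sp₄(2), and use the Steinberg character of degree 16.

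### 7.3. Linear groups

Let S = PSL_n(t) with n ≥ 3, and let e be minimal with p | 1+t+…+t^{e−1}. It suffices to find an irreducible Brauer character of PGL_n(t) of degree divisible by r, since PGL_n(t)/S is a cyclic r′-group.

Label the unipotent characters χ^λ so that χ^{(n)} is trivial. All the others have degree divisible by t. The q-analogue of Carter's criterion [JMa], together with [DJ], gives the following: *χ^λ is irreducible modulo p if e divides no hook length in any column of λ of length at least 2.* We may therefore use:

- λ = (n−1,1) if e ∤ n;
- λ = (n−2,2) if e | n, e ≥ 3 and n ≥ 4;
- λ = (n−3,2,1) if e = 2 and n ≥ 6 is even.

Only (n,e) = (3,3) and (4,2) remain. For (4,2), the decomposition matrices in [Ja] show that the unipotent Brauer degrees are

$$1,\quad t^3+t^2+t-1,\quad (t-1)(t^3-1),\quad (t^2+1)(t^3-1),\quad \delta(t-1)(t^3-1),\tag{4}$$

where δ = t² for odd p and δ = t²−1 for p = 2. This settles (4,2) for odd p.

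In both remaining cases, suppose there is a p′-element a ∈ 𝔽_t^× with aⁿ ≠ 1. Take s = diag(a,…,a,a^{1−n}). The unipotent character χ^{(n−2,1)} of GL_{n−1}(t) is irreducible modulo p, since e ∤ n−1. So (F2) and (F3) give the required Brauer character.

Suppose no such a exists.

For (3,3), if p ≠ 3 then p ∤ t−1, so t−1 divides 3. If p = 3, then t−1 is a power of 3. Either way t ∈ {2,4}. Since PSL₃(2) is excluded, S = PSL₃(4) and p ∈ {3,7}. Its Brauer degrees are 1, 15, 19, 45, 63 for p = 3, and 1, 19, 35, 45, 63 for p = 7. All are odd, so S ∈ 𝓑.

For (4,2) with p = 2, the number t−1 is a power of 2, which is case (E4). A nonidentity semisimple element of odd order in GL₄(t) then has no eigenvalue in 𝔽_t other than 1. Its centralizer is a torus, GL₂(t) × GL₁(t²), or GL₂(t²). The unipotent 2-Brauer degrees of these groups lie in {1, t−1, t²−1}. By (F2) and (4), all Brauer degrees of GL₄(t) are prime to r. Hence S ∈ 𝓑. This proves Proposition 7.1. ∎

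## 8. Proofs of the theorems, and examples

*Proof of Theorem B.* If p ∤ |S|, the Brauer characters of S are its ordinary characters, and the Itô–Michler theorem gives a degree divisible by q. So p | |S|. By the classification, a group outside (E1) and (E6) is alternating or is as in Section 5. Section 4, Section 5 and Propositions 6.1 and 7.1 give both assertions. ∎

*Proof of Theorem A.* Every composition factor of G lies in 𝓑. By Theorem B and the hypothesis, no nonabelian composition factor has order divisible by q. So G is q-solvable. By Proposition 3.1, O^{q′}(G) is solvable. By Proposition 2.1, every p-regular element of G lies in a conjugate of N_G(Q). ∎

**None of the six classes can be dropped.** Each simple group below lies in 𝓑. In each case the Sylow q-normalizer misses the p-regular elements of the stated order.

| Class | Group | (p,q) | Order of the normalizer | Element order missed |
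|---|---|---|---|---|
| (E1) | SL₂(16), from [LT] | (2,17) | 34 | 3 |
| (E2) | PSL₂(11) | (3,11) | 55 | 2 |
| (E3) | PSL₂(11) | (5,3) | 12 | 11 |
| (E4) | PSL₄(3) | (2,3) | 2²·3⁶ | 5 |
| (E5) | PSL₃(4) | (3,2), (7,2) | 192 | 5 |
| (E5) | A₇ | (3,7) | 21 | 2 |
| (E6) | M₁₁ | (2,3) | 144 | 5 |
| (E6) | A₉ | (2,7) | 42 | 5 |

For the last two rows, the 2-Brauer degrees are 1, 10, 16, 44 for M₁₁, and 1, 8, 20, 26, 48, 78, 160 for A₉.
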